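\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Eh}{\hat{\mathbb{E}}}
\newcommand{\Ph}{\hat{\mathbb{P}}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\Pt}{\tilde{\mathbb{P}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
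\newcommand{\eps}{\varepsilon}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\Pf}{P_{\rm f}}
\newcommand{\Pfo}{P_{{\rm f},1}}
\newcommand{\dc}{\delta_{\rm c}}
\newcommand{\meff}{m_{\rm eff}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[The threshold for enhanced binding]{The threshold for enhanced binding of a quantum particle coupled to a scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A potential that is too weak to bind a quantum particle may do so once the particle is coupled to a quantized field. For one particle linearly coupled to a scalar field, Betz, Schmidt and Sellke proved this at large coupling, under monotonicity assumptions on the external potential and on the pair potential generated by the field. We remove these assumptions and determine the threshold asymptotically. If $\delta_{\rm c}(\alpha)$ is the critical depth of the potential at coupling $\alpha$, then $\delta_{\rm c}(\alpha)\ge\delta_{\rm c}(0)/(1+M\alpha)$ for all $\alpha$, and $\alpha\delta_{\rm c}(\alpha)\to\delta_{\rm c}(0)/M$, where $M$ is the explicit Pekar mass. For non-positive or short range potentials, we also show that binding is enhanced at every non-zero coupling. The proofs use functional integrals and a correlation inequality of Ginibre type. As a by-product, we confirm a conjecture of My\'sliwy and Seiringer on the effective mass of regular polaron models.
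\end{abstract}

\maketitle

\section{Introduction and Results}

A particle that interacts with a quantized field carries a cloud of bosons, and the cloud adds to its inertia. Heavy particles are easier to trap than light ones: if a potential $\delta U$ starts to bind a particle of mass $1$ at $\delta=\delta_0$, then it starts to bind a particle of mass $m$ at $\delta=\delta_0/m$. One therefore expects the coupled system to have a ground state for some $\delta<\delta_0$. This effect is called enhanced binding. The same picture makes two more precise predictions. The effect should be present at every non-zero coupling, and at strong coupling the threshold should be close to $\delta_0$ divided by the mass of the cloud.

For a single particle linearly coupled to a scalar field, enhanced binding was first proved by Betz, Schmidt and Sellke \cite{BSS24}. Their theorem applies at sufficiently large coupling, and it requires both the external potential and the pair potential generated by the field to be radial and monotone. In this paper we prove both predictions, with no assumption on the shape of either potential beyond the isotropy of the field. A more detailed comparison with the literature is given in Section \ref{sec:earlier}. We first describe the model and the results.

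Let $d\ge1$, and let $\cF$ be the bosonic Fock space over $L^2(\R^d)$, with vacuum $\Omega$. For $\alpha>0$ and a bounded measurable $U:\R^d\to\R$, the Nelson Hamiltonian on $L^2(\R^d)\otimes\cF$ is
\begin{equation}\label{eq:H}
H(\alpha,U)=-\tfrac12\Delta+U(x)+\Hf+\sqrt\alpha\,\phi(\e^{-ik\cdot x}v).
\end{equation}
Here $\Hf=\int\omega(k)a^\dagger(k)a(k)\,\de k$ and $\phi(w)=a^\dagger(w)+a(w)$. Throughout the paper, $\omega$ and $v$ are real, measurable and radial, $\omega>0$ almost everywhere, and
\begin{equation}\label{eq:standing}
v\in L^2(\R^d)\setminus\{0\},\qquad v/\sqrt\omega\in L^2(\R^d).
\end{equation}
This is the setting of \cite{BSS24}, where $v=\hat\varphi/(2\sqrt\omega)$. We write
\[
E(\alpha,U)=\inf\spec H(\alpha,U),\qquad \Sigma(\alpha)=E(\alpha,0),
\]
and, for a particle of mass $m$ without a field,
\[
\cE(m,U)=\inf\spec\big(-\tfrac1{2m}\Delta+U\big),\qquad\cE(\infty,U)=\essinf U.
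\]
The constant that governs our results is the Pekar mass
\begin{equation}\label{eq:M}
M=\frac2d\int_{\R^d}\frac{|k|^2v(k)^2}{\omega(k)^3}\,\de k\in(0,\infty].
\end{equation}
The value $M=\infty$ is allowed, with the convention $1/\infty=0$.

We will mostly work with functional integrals. Let $\PP$ be the law of two-sided Brownian motion $(x_t)_{t\in\R}$ in $\R^d$ with $x_0=0$, and let $\E$ be its expectation. Integrating out the field produces the pair potential
\[
W(x,t)=\frac12\int_{\R^d}v(k)^2\cos(k\cdot x)\,\e^{-|t|\omega(k)}\,\de k .
\]
For a compact interval $I$ we set
\begin{equation}\label{eq:pathmeasure}
W_I(x)=\int_I\int_IW(x_t-x_s,t-s)\,\de s\,\de t,\qquad
\Ph_{\alpha,I}(\de x)\propto\e^{\alpha W_I(x)}\,\PP(\de x),
\end{equation}
where $\Ph_{\alpha,I}$ is a probability measure with expectation $\Eh_{\alpha,I}$. The Feynman--Kac formulae that link these objects to \eqref{eq:H} are recalled in Appendix \ref{app:basic}. The square root in \eqref{eq:H} makes $\alpha$ the prefactor of the pair potential. This is its role in the path measures of \cite{BSS24}, to which the quantitative statements of that paper refer.

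Our results on ground states use the following assumptions.
\begin{enumerate}[label=\textbf{(A.\arabic*)},ref=(A.\arabic*)]
\item\label{A1} $U$ is bounded and measurable, tends to $0$ at infinity, and is negative on a set of positive measure.
\item\label{A2} The field is infrared regular, that is, $v/\omega\in L^2(\R^d)$.
\end{enumerate}
Under \ref{A1}, the threshold of the uncoupled particle,
\[
\delta_0=\inf\{\delta>0:\cE(1,\delta U)<0\},
\]
is finite. For one statement we need a further condition, which implies $\delta_0>0$.
\begin{enumerate}[label=\textbf{(B)},ref=(B)]
\item\label{B} With $U_-=\max(-U,0)$, there is $C_U<\infty$ such that $\int U_-|f|^2\le C_U\int|\nabla f|^2$ for all $f\in H^1(\R^d)$.
\end{enumerate}
Condition \ref{B} holds if $d\ge3$ and $U_-\in L^{d/2}(\R^d)$. If $U\le0$, it is equivalent to $\delta_0>0$, so it holds whenever the question of enhanced binding arises.

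\begin{example}\label{ex}
\hfill
\begin{enumerate}
\item Every model covered by \cite[Theorem 1.2]{BSS24} satisfies \ref{A1} and \ref{A2}, after the limit of $U$ at infinity has been subtracted. Indeed, it is assumed there that $\int_0^T\int_T^\infty W(x_t-x_s,t-s)\,\de s\,\de t$ is almost surely bounded by a constant independent of $T$. By continuity the bound extends to the constant path, and $T\to\infty$ gives \ref{A2}.
\item Take $d=3$, $\omega(k)=|k|$ and $v(k)=|k|^{-1/2}\one_{\{\kappa_1\le|k|\le\kappa_2\}}$ with $0<\kappa_1<\kappa_2$. This is the massless Nelson model with sharp cutoffs. It satisfies \ref{A2}, and $M=\frac{8\pi}3(\kappa_2-\kappa_1)$. Since $v$ vanishes near the origin, $W(\cdot,t)$ changes sign and is not monotone, so \cite{BSS24} does not apply.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:main}
Assume \ref{A1} and \ref{A2}. For every $\alpha>0$ there is $\dc(\alpha)\in[0,\delta_0]$ such that $H(\alpha,\delta U)$ has a unique ground state if $\delta>\dc(\alpha)$, and no ground state if $0\le\delta<\dc(\alpha)$. The threshold has the following properties.
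\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $\alpha>0$,
\[
\dc(\alpha)\ge\frac{\delta_0}{1+M\alpha}.
\]
\item This bound is asymptotically exact:
\[
\lim_{\alpha\to\infty}\alpha\,\dc(\alpha)=\frac{\delta_0}{M}.
\]
\item If \ref{B} holds, there is $c>0$ such that for all $\alpha>0$,
\[
\dc(\alpha)\le\frac{\delta_0}{1+c\alpha}<\delta_0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\hfill
\begin{enumerate}
\item The conclusion of \cite[Theorem 1.2]{BSS24} is that $\dc(\alpha)\to0$, and \cite[Remark 1.3]{BSS24} states that a coupling of order $\delta^{-2}$ suffices for binding. If $\delta_0>0$ and $M<\infty$, the true order is $\delta^{-1}$. Namely, given $\eps>0$ and $\delta$ small enough, there is a ground state for all $\alpha\ge(1+\eps)\delta_0/(M\delta)$, and there is none for $\alpha<(\delta_0/\delta-1)/M$.
\item For the field of Example \ref{ex}(2) and $U=-\one_{\{|x|\le a\}}$, we have $\delta_0=\pi^2/(8a^2)$. Hence $\alpha\dc(\alpha)\to3\pi/(64a^2(\kappa_2-\kappa_1))$.
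\item We define $\dc(\alpha)$ as the threshold for the binding condition $E(\alpha,\delta U)<\Sigma(\alpha)$. With this definition, (i)--(iii) hold without \ref{A2}. That assumption is only needed to obtain an eigenvector, and for this purpose it cannot be dropped \cite{HM22}.
\item We make no claim about the point $\delta=\dc(\alpha)$. Form factors outside $L^2$, such as that of the Fr\"ohlich polaron, are not treated.
\end{enumerate}
\end{remark}

Parts (i) and (ii) follow from a result on the binding energy, which needs none of \ref{A1}, \ref{A2} and \ref{B}.

\begin{theorem}\label{thm:energy}
Let $U$ be bounded and measurable. For all $\alpha>0$,
\begin{equation}\label{eq:sandwich}
\cE(1+M\alpha,U)\le E(\alpha,U)-\Sigma(\alpha)\le\cE(1,U).
\end{equation}
Moreover,
\begin{equation}\label{eq:energylimit}
\lim_{\alpha\to\infty}\alpha\big(E(\alpha,U/\alpha)-\Sigma(\alpha)\big)=\cE(M,U).
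\end{equation}
\end{theorem}

The upper bound in \eqref{eq:sandwich} is known and goes back to \cite{GLL01}. The lower bound says that in no potential is the dressed particle bound more strongly than a bare particle of mass $1+M\alpha$.

Let us summarize the proofs. Whatever the form factor, $W_I$ is a superposition of cosines of increments with non-negative weights. So $\Ph_{\alpha,I}$ is ferromagnetic in the sense of Ginibre, and deleting a part of the interaction can only increase exponential moments. We use this to remove high momenta and to cut the time axis into independent blocks. On one block the path is almost constant when $\alpha$ is large. It then only sees the concave part of the cosines, where Gaussian domination applies with almost no loss. A shift of the path gives a matching lower bound, and we arrive at our main technical result.

\begin{theorem}\label{thm:BM}
Let $I_\alpha\supseteq[0,2\alpha]$ be compact intervals. As $\alpha\to\infty$, the finite dimensional distributions of $(x_{\alpha t})_{t\in[0,1]}$ under $\Ph_{\alpha,I_\alpha}$ converge to those of $(x_{t/M})_{t\in[0,1]}$ under $\PP$.
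\end{theorem}

The external potential enters only afterwards, through the spectral theorem, and this is why its shape plays no role. The lower bound in \eqref{eq:sandwich} comes from a second, path dependent shift, combined with time reversal. Part (iii) of Theorem \ref{thm:main} requires in addition a trial state at moderate coupling.

The same estimates determine the effective mass. Let $\Pf=\int k\,a^\dagger(k)a(k)\,\de k$, and let
\[
K(P)=\tfrac12(P-\Pf)^2+\Hf+\sqrt\alpha\,\phi(v)
\]
be the Hamiltonian at total momentum $P$. When the bottom of the spectrum of $K(0)$ is a simple isolated eigenvalue, the effective mass is defined by
\[
\inf\spec K(P)=\inf\spec K(0)+\frac{|P|^2}{2\meff(\alpha)}+o(|P|^2),\qquad P\to0 .
\]

\begin{corollary}\label{cor:mass}
Assume that $\inf\spec K(0)$ is a simple isolated eigenvalue for all large $\alpha$. Then $\lim_{\alpha\to\infty}\meff(\alpha)/\alpha=M$.
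\end{corollary}

This limit was conjectured by My\'sliwy and Seiringer \cite{MS22}. They define $\meff$ for massive and subadditive $\omega$, and there the assumption of the corollary holds by \cite{Mo06}. Their general bare mass is reduced to $1$ by a dilation.

The rest of the paper is arranged as follows. Section \ref{sec:earlier} discusses earlier work. Section \ref{sec:tools} contains the basic inequalities, and Section \ref{sec:block} the estimates on one block. Theorem \ref{thm:BM} and Corollary \ref{cor:mass} are proved in Section \ref{sec:BM}, Theorem \ref{thm:energy} in Section \ref{sec:energy}, and Theorem \ref{thm:main} in Section \ref{sec:main}. The trial state at moderate coupling is constructed in Section \ref{sec:moderate}. Two appendices collect standard facts.

\section{Earlier work on binding and on the effective mass}\label{sec:earlier}

\subsection{Enhanced binding}
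For the Pauli--Fierz model, enhanced binding was found by Hiroshima and Spohn \cite{HS01} in the dipole approximation. In the full model, one verifies the binding condition of Griesemer, Lieb and Loss \cite{GLL01} with a trial state. This was done in \cite{HVV03,CVV03}, and for all couplings by K\"onenberg and Matte \cite{KM13}. The form of the trial state in Section \ref{sec:moderate}, a product state plus a correction that is odd in the field momentum, is borrowed from these works.

For linear coupling, the pinning transition of the Fr\"ohlich polaron was studied by Spohn \cite{Sp86} and L\"owen \cite{Lo88}, and the latter compares the critical depth with its effective mass approximation. Hiroshima and Sasaki \cite{HS08} proved enhanced binding in the Nelson model for two or more particles, using the attraction that the field induces between them. The closest work to ours is \cite{BSS24}. It rests on the Gaussian correlation inequality, applied to the whole path measure, and the monotonicity assumptions on $U$ and $W$ originate there. It gives no lower bound on the threshold, and no enhancement at small coupling.

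\subsection{The effective mass}
Spohn \cite{Sp87} identified $1/\meff$ with the diffusion constant of the path measure; see \cite{DS20,Po26} for recent treatments. Upper bounds on the mass by statistical mechanics arguments also go back to \cite{Sp87}, and the new part of Corollary \ref{cor:mass} is the lower bound. Lieb and Seiringer \cite{LS14} showed that $\meff$ determines the binding energy in slowly varying potentials, at fixed coupling. In \eqref{eq:energylimit}, by contrast, the length scale of the potential is fixed.

For the Fr\"ohlich polaron, the Landau--Pekar asymptotics of the mass are now a theorem \cite{BS24,Br24}. For regular form factors, My\'sliwy and Seiringer \cite{MS22} proved $\meff\ge c\alpha^{1/4}$. For dispersion relations of superfluid type, they also obtained the constant $M$ at momenta $\alpha^{1/2}\ll|P|\ll\alpha$. For monotone pair potentials, the diffusion constant was bounded by $C(\log\alpha)^3/\alpha$ in \cite{BSS23}, by the Gaussian domination method of Sellke \cite{Se22}. From \cite{Se22,BSS23,BSS24} we take the comparison with a Gaussian measure on blocks where the path oscillates little, and from \cite{Se22} the use of local averages of the path. The monotonicity that lets us decouple the blocks is due to Ginibre \cite{Gi70} and to Fr\"ohlich and Park \cite{FP78}.

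\section{Proof of Main Results}

\subsection{Notation and correlation inequalities}\label{sec:tools}
We write $Z_T=\E[\e^{\alpha W_{[0,T]}}]$. The letters $c,C$ denote positive constants which may change from line to line and never depend on $\alpha$.

Let $I$ be a compact interval. We identify $\xi=(k,s,t)\in\R^d\times I^2$ with the linear functional $\xi(x)=k\cdot(x_t-x_s)$. For a finite positive measure $\nu$ on $\R^d\times I^2$, define the probability measure
\[
\PP_\nu(\de x)\propto\exp\Big(\int\cos\xi(x)\,\nu(\de\xi)\Big)\PP(\de x).
\]
It is invariant under $x\mapsto-x$. The measure $\Ph_{\alpha,I}$ corresponds to
\begin{equation}\label{eq:nu}
\nu(\de\xi)=\tfrac\alpha2\,v(k)^2\e^{-|t-s|\omega(k)}\,\de k\,\de s\,\de t .
\end{equation}
The next lemma is the inequality of \cite{FP78} in our setting. We include its proof, which uses the duplicate variables of \cite{Gi70}.

\begin{lemma}\label{lem:ginibre}
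Let $0\le\nu'\le\nu$, and let $\ell$ be a real continuous linear functional on $C(I;\R^d)$. Then
\[
\E_\nu[\e^{\ell}]\le\E_{\nu'}[\e^{\ell}]\le\E[\e^\ell].
\]
\end{lemma}

\begin{proof}
The second inequality is a special case of the first. By symmetry we may replace $\e^\ell$ by $\cosh\ell$. Put $\nu_\lambda=\nu'+\lambda(\nu-\nu')$ for $\lambda\in[0,1]$. Then
\[
\frac{\de}{\de\lambda}\E_{\nu_\lambda}[\cosh\ell]=\int\operatorname{Cov}_{\nu_\lambda}(\cosh\ell,\cos\xi)\,(\nu-\nu')(\de\xi).
\]
Up to a positive factor, the covariance equals
\[
\E\Big[\big(\cosh\ell(x)-\cosh\ell(x')\big)\big(\cos\xi(x)-\cos\xi(x')\big)\,\e^{\int(\cos\zeta(x)+\cos\zeta(x'))\nu_\lambda(\de\zeta)}\Big],
\]
where $x,x'$ are independent Brownian motions. The processes $y=(x+x')/2$ and $y'=(x-x')/2$ are independent and have the same law. By the addition theorems, the last expression is
\[
-4\,\E\Big[\sinh\ell(y)\sinh\ell(y')\sin\xi(y)\sin\xi(y')\,\e^{2\int\cos\zeta(y)\cos\zeta(y')\nu_\lambda(\de\zeta)}\Big].
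\]
The exponent is bounded, so we may expand the exponential. This gives
\[
-4\sum_{n\ge0}\frac{2^n}{n!}\int\Big(\E\Big[\sinh\ell(y)\sin\xi(y)\prod_{j=1}^n\cos\zeta_j(y)\Big]\Big)^2\nu_\lambda^{\otimes n}(\de\zeta)\le0.\qedhere
\]
\end{proof}

We also use the following consequence of the Gaussian correlation inequality \cite{Ro14}; see \cite[Section 2]{BSS23}. Let $\gamma$ be a centred Gaussian measure on a separable Banach space. If $F\ge0$ is bounded, measurable and even with convex super-level sets, and $G\ge0$ is continuous, even and convex, then
\begin{equation}\label{eq:GCI}
\gamma(FG)\le\gamma(F)\,\gamma(G).
\end{equation}

Bounds in the opposite direction come from shifting the path both ways, as in Pfister's proof of the Mermin--Wagner theorem \cite{Pf81}.

\begin{lemma}\label{lem:shift}
Let $M<\infty$. For every continuous $x$ and every Lipschitz $\eta:I\to\R^d$,
\[
\tfrac12\big(W_I(x+\eta)+W_I(x-\eta)\big)\ge W_I(x)-\frac M2\int_I|\dot\eta_t|^2\,\de t .
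\]
\end{lemma}

\begin{proof}
We have $\frac12(\cos(a+b)+\cos(a-b))=\cos a\cos b\ge\cos a-b^2/2$. Since $v$ and $\omega$ are radial, the left hand side is therefore at least
\[
W_I(x)-\frac1{4d}\int_{\R^d}|k|^2v(k)^2\int_I\int_I\e^{-|t-s|\omega(k)}|\eta_t-\eta_s|^2\,\de s\,\de t\,\de k .
\]
For $u>0$, Cauchy--Schwarz gives $\int_{I\cap(I-u)}|\eta_{s+u}-\eta_s|^2\de s\le u^2\int_I|\dot\eta|^2$. So the integral over $I^2$ is at most $2\int_0^\infty u^2\e^{-u\omega}\de u\int_I|\dot\eta|^2=4\omega^{-3}\int_I|\dot\eta|^2$. The claim follows from \eqref{eq:M}.
\end{proof}

\subsection{Confinement on a single block}\label{sec:block}
Fix a number $0<M'<M$. For $\Lambda,L>0$ let
\[
J(t)=\frac1d\int_{|k|\le\Lambda}|k|^2v(k)^2\e^{-|t|\omega(k)}\de k,\qquad
M_{\Lambda,L}=\int_0^L\Big(1-\frac uL\Big)u^2J(u)\,\de u .
\]
By monotone convergence, $M_{\Lambda,L}\uparrow M$ as $\Lambda,L\to\infty$. We can thus fix $\Lambda$, $L$ and $r_0\in(0,1/\Lambda]$ with
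\begin{equation}\label{eq:Mpp}
M'':=\cos(\Lambda r_0)\,M_{\Lambda,L}>M' .
\end{equation}
Constants may depend on these choices. The function $J$ is bounded, strictly positive, and decreasing in $|t|$. On $C([0,L];\R^d)$ define
\begin{align*}
S(x)&=\frac12\int_0^L\!\!\int_0^L\!\!\int_{|k|\le\Lambda}v(k)^2\e^{-|t-s|\omega(k)}\big(1-\cos(k\cdot(x_t-x_s))\big)\,\de k\,\de s\,\de t,\\
Q(x)&=\frac14\int_0^L\!\!\int_0^LJ(t-s)\,|x_t-x_s|^2\,\de s\,\de t .
\end{align*}
Replacing $1-\cos y$ by $y^2/2$ turns $S$ into $Q$, so $0\le S\le Q$. The block measure is
\[
\Pt_\alpha(\de x)\propto\e^{-\alpha S(x)}\,\PP(\de x).
\]
It equals $\PP_{\nu'}$, where $\nu'$ is the restriction of \eqref{eq:nu} to $\{|k|\le\Lambda\}\times[0,L]^2$. We write $\osc x=\max_{s,t\in[0,L]}|x_t-x_s|$.

\begin{lemma}\label{lem:osc}
For all $r\in(0,1/\Lambda]$ and $n\ge1$ there is $C$ such that $\Pt_\alpha(\osc x>r)\le C\alpha^{-n}$ for all $\alpha\ge1$.
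\end{lemma}

\begin{proof}
Let $[x]$ be the H\"older seminorm of order $1/4$ on $[0,L]$. By Lemma \ref{lem:ginibre}, $\Et_\alpha[\e^{\theta\cdot(x_t-x_s)}]\le\e^{|\theta|^2|t-s|/2}$ for all $\theta\in\R^d$. Kolmogorov's criterion then bounds every moment of $[x]$ uniformly in $\alpha$. Hence
\[
\Pt_\alpha\big([x]>\alpha^{1/32}\big)\le C\alpha^{-n}.
\]

Suppose now that $[x]\le\alpha^{1/32}$ and $\osc x>r$. By continuity there are $s_0,t_0\in[0,L]$ with $|x_{t_0}-x_{s_0}|=r$. Put $\tau=\min\{L,(r/4)^4\}\,\alpha^{-1/8}$. If $s,t\in[0,L]$ satisfy $|s-s_0|\le\tau$ and $|t-t_0|\le\tau$, then $r/2\le|x_t-x_s|\le3r/2$. These pairs form a set of measure at least $\tau^2$. Since $1-\cos y\ge y^2/4$ for $|y|\le3/2$, we get
\[
S(x)\ge\tfrac1{32}J(L)\,r^2\tau^2=c\,\alpha^{-1/4}.
\]

It remains to show that such values of $S$ are unlikely. By the small ball estimate for Brownian motion, the event $\{\max_{[0,L]}|x_t|\le\alpha^{-1/4}\}$ has $\PP$-probability at least $\e^{-C\sqrt\alpha}$. On this event $S\le Q\le C\alpha^{-1/2}$. Thus $\E[\e^{-\alpha S}]\ge\e^{-C\sqrt\alpha}$, and
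\[
\Pt_\alpha\big(S\ge c\,\alpha^{-1/4}\big)\le\e^{C\alpha^{1/2}-c\alpha^{3/4}}\le C\alpha^{-n}.\qedhere
\]
\end{proof}

We measure the velocity of the path on a block by its weighted least squares slope
\[
Y(x)=\frac1N\int_0^L\!\!\int_0^LJ(t-s)\,(t-s)\,(x_t-x_s)\,\de s\,\de t,
\]
where $N=\int_0^L\int_0^L(t-s)^2J(t-s)\,\de s\,\de t=2LM_{\Lambda,L}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:YQ}
|Y(x)|^2\le\frac{4Q(x)}{N}=\frac{2Q(x)}{LM_{\Lambda,L}} .
\end{equation}
Linear paths give equality in \eqref{eq:YQ}, which is the reason why we obtain the sharp constant.

\begin{lemma}\label{lem:block}
For every $\Theta>0$ there is $\alpha_0$ such that for all $\alpha\ge\alpha_0$ and all $\theta\in\R^d$ with $|\theta|\le\Theta$,
\[
\Et_\alpha\big[\e^{L\theta\cdot Y}\big]\le\exp\Big(\frac{L|\theta|^2}{2\alpha M'}\Big).
\]
\end{lemma}

\begin{proof}
Let $\ell=L\theta\cdot Y$, $G=\cosh\ell-1$ and $A=\{\osc x\le r_0\}$. By symmetry,
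\[
\Et_\alpha[\e^\ell]=1+\Et_\alpha[G\one_A]+\Et_\alpha[G\one_{A^c}].
\]
Put $\beta=\alpha\cos(\Lambda r_0)$, and let $\gamma$ be the centred Gaussian measure proportional to $\e^{-\beta Q}\PP$. The function $y\mapsto1-\cos y-\cos(\Lambda r_0)y^2/2$ is even, convex and non-negative for $|y|\le\Lambda r_0$. So $\alpha S-\beta Q$ has the same properties on the symmetric convex set $A$, and \eqref{eq:GCI} applies to $F=\one_A\e^{-\alpha S+\beta Q}$. It gives
\[
\Et_\alpha[G\one_A]=\Pt_\alpha(A)\frac{\gamma(FG)}{\gamma(F)}\le\gamma(G)=\e^{\gamma(\ell^2)/2}-1 .
\]
The squared Cameron--Martin norm of $\gamma$ is $\int_0^L|\dot h|^2+2\beta Q(h)$. By \eqref{eq:YQ} and \eqref{eq:Mpp},
\[
\gamma(\ell^2)=\sup_{h\ne0}\frac{\ell(h)^2}{\int_0^L|\dot h|^2+2\beta Q(h)}\le\frac{L|\theta|^2}{\beta M_{\Lambda,L}}=\frac{L|\theta|^2}{\alpha M''}.
\]

On $A^c$, write $\theta=\lambda\theta'$ with $|\theta'|=\Theta$ and $\lambda\in[0,1]$. Then $G\le\lambda^2\cosh(L\theta'\cdot Y)$. By Lemma \ref{lem:ginibre}, the second moment of $\cosh(L\theta'\cdot Y)$ is bounded uniformly in $\alpha$ and $\theta'$. Cauchy--Schwarz and Lemma \ref{lem:osc} with $n=4$ now give $\Et_\alpha[G\one_{A^c}]\le C|\theta|^2\alpha^{-2}$, where $C$ depends on $\Theta$. Altogether,
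\[
\Et_\alpha[\e^\ell]\le\exp\Big(\frac{L|\theta|^2}{2\alpha M''}+\frac{C|\theta|^2}{\alpha^2}\Big).
\]
As $M''>M'$, the claim follows for large $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BM} and Corollary \ref{cor:mass}}\label{sec:BM}
We keep the notation of Section \ref{sec:block}. Let $Y_a=Y(x_{a+\cdot})$ be the slope on $[a,a+L]$, and define
\[
\rho(u)=\frac2N\int_0^u\!\!\int_u^L(t-s)J(t-s)\,\de t\,\de s,\qquad
\bar x_a=\int_0^L\rho(u)\,x_{a+u}\,\de u .
\]
Then $\rho$ is a probability density on $[0,L]$, so $\bar x$ is a local average of $x$. The identity $\int_b^{b'}(x_{a+t}-x_{a+s})\,\de a=\int_s^t(x_{b'+u}-x_{b+u})\,\de u$ shows that
\begin{equation}\label{eq:velocity}
\bar x_{b'}-\bar x_b=\int_b^{b'}Y_a\,\de a .
\end{equation}

\begin{proposition}\label{prop:laplace}
Let $\theta:[0,T]\to\R^d$ be a step function, and write $\|\theta\|^2=\int_0^T|\theta|^2$.
\begin{enumerate}[label=\textup{(\alph*)}]
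\item If $|\theta|\le\Theta$, $I\supseteq[0,T+L]$, and $\alpha\ge\alpha_0$ as in Lemma \ref{lem:block}, then
\[
\Eh_{\alpha,I}\Big[\exp\int_0^T\theta(a)\cdot Y_a\,\de a\Big]\le\exp\Big(\frac{\|\theta\|^2}{2\alpha M'}\Big).
\]
\item If $I\supseteq[0,T]$ and $\alpha>0$, then
\[
\Eh_{\alpha,I}\Big[\exp\int_0^T\theta(t)\cdot\de x_t\Big]\ge\exp\Big(\frac{\|\theta\|^2}{2(1+M\alpha)}\Big).
\]
\item For every $z\in\R^d$,
\[
\limsup_{\alpha\to\infty}\ \sup_{a\in\R}\ \sup_{I\supseteq[a,a+L]}\Eh_{\alpha,I}\big[\e^{z\cdot(\bar x_a-x_a)}\big]\le1 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We average over the position of a grid of blocks. For $a\in[0,L)$ let
\[
\ell_a=\sum_{j\ge0:\ a+jL\le T}L\,\theta(a+jL)\cdot Y_{a+jL},
\]
so that $\int_0^T\theta(a)\cdot Y_a\,\de a=\frac1L\int_0^L\ell_a\,\de a$. Fix $a$. Let $\nu'$ be the restriction of \eqref{eq:nu} to those $(k,s,t)$ for which $|k|\le\Lambda$ and $s,t$ lie in a common block $[a+jL,a+(j+1)L]$ of the sum. Under $\PP_{\nu'}$ the increment processes on these blocks are independent with law $\Pt_\alpha$. Lemmas \ref{lem:ginibre} and \ref{lem:block} give
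\[
\log\Eh_{\alpha,I}[\e^{\ell_a}]\le\sum_j\frac{L\,|\theta(a+jL)|^2}{2\alpha M'} .
\]
By H\"older's inequality, $\log\Eh_{\alpha,I}[\exp(\frac1L\int_0^L\ell_a\de a)]\le\frac1L\int_0^L\log\Eh_{\alpha,I}[\e^{\ell_a}]\,\de a$. This proves (a).

(b) Let $\ell(x)=\int_0^T\theta\cdot\de x$, which is a finite sum of increments. If $M=\infty$, the claim follows from symmetry and $\cosh\ge1$. Otherwise put $m=1+M\alpha$, extend $\theta$ by zero, and let $\eta_t=m^{-1}\int_0^t\theta$. By the Cameron--Martin formula,
\[
\E\big[\e^{\ell+\alpha W_I}\big]=\e^{\|\theta\|^2/m-\|\theta\|^2/(2m^2)}\,\E\big[\e^{(1-1/m)\ell(x)+\alpha W_I(x+\eta)}\big].
\]
Replacing $x$ by $-x$ shows that the last expectation also equals $\E[\e^{-(1-1/m)\ell(x)+\alpha W_I(x-\eta)}]$. We average the two expressions and bound the arithmetic mean of the integrands below by their geometric mean. By Lemma \ref{lem:shift}, the expectation is at least $\e^{-\alpha M\|\theta\|^2/(2m^2)}\E[\e^{\alpha W_I}]$. The exponents add up to $\|\theta\|^2/(2m)$.

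(c) For $r\in(0,1/\Lambda]$, Lemma \ref{lem:ginibre} and Cauchy--Schwarz give
\[
\Eh_{\alpha,I}\big[\e^{z\cdot(\bar x_a-x_a)}\big]\le\Et_\alpha\big[\e^{z\cdot\bar x_0}\big]\le\e^{|z|r}+\E\big[\e^{2z\cdot\bar x_0}\big]^{1/2}\,\Pt_\alpha(\osc x>r)^{1/2}.
\]
Now apply Lemma \ref{lem:osc}, and let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Fix $0=t_0<\dots<t_n=1$ and $\theta_1,\dots,\theta_n\in\R^d$. Set
\[
\ell=\sum_{i=1}^n\theta_i\cdot(x_{\alpha t_i}-x_{\alpha t_{i-1}}),\qquad\sigma=\sum_{i=1}^n|\theta_i|^2(t_i-t_{i-1}).
\]
Convergence of Laplace transforms implies convergence in distribution, so it suffices to show that $\log\Eh_{\alpha,I_\alpha}[\e^\ell]\to\sigma/(2M)$. Let $\theta$ be the step function on $[0,\alpha]$ with value $\theta_i$ on $[\alpha t_{i-1},\alpha t_i)$. Then $\|\theta\|^2=\alpha\sigma$, and Proposition \ref{prop:laplace}(b) gives the lower bound.

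For the upper bound put $\theta_0=\theta_{n+1}=0$. By \eqref{eq:velocity},
\[
\ell=\int_0^\alpha\theta(a)\cdot Y_a\,\de a+\sum_{i=0}^n(\theta_{i+1}-\theta_i)\cdot(\bar x_{\alpha t_i}-x_{\alpha t_i}).
\]
Apply H\"older's inequality with exponent $p>1$ for the integral and exponent $(n+1)p/(p-1)$ for each term of the sum. Since $I_\alpha\supseteq[0,\alpha+L]$ for $\alpha\ge L$, parts (a) and (c) of Proposition \ref{prop:laplace} yield
\[
\limsup_{\alpha\to\infty}\log\Eh_{\alpha,I_\alpha}[\e^\ell]\le\frac{p\,\sigma}{2M'} .
\]
Finally, let $p\downarrow1$ and $M'\uparrow M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mass}]
Let $z$ be a unit vector, and put $D_T=T^{-1}\Eh_{\alpha,[0,T]}[(z\cdot x_T)^2]$. We take $\theta\equiv\lambda z$ in Proposition \ref{prop:laplace} and compare the terms of order $\lambda^2$ as $\lambda\to0$. Part (b) gives $D_T\ge1/(1+M\alpha)$. Part (a) with $\Theta=1$ shows that for $\alpha\ge\alpha_0$, the second moment of $z\cdot(\bar x_{T-L}-\bar x_0)$ is at most $T/(\alpha M')$. By Lemma \ref{lem:ginibre}, the second moments of $z\cdot\bar x_0$ and $z\cdot(x_T-\bar x_{T-L})$ are at most $L$. Hence, for $\alpha\ge\alpha_0$,
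\begin{equation}\label{eq:D}
\frac1{1+M\alpha}\le\liminf_{T\to\infty}D_T\le\limsup_{T\to\infty}D_T\le\frac1{M'\alpha}.
\end{equation}

It remains to show that $D_T\to1/\meff(\alpha)$, for which we follow \cite{Sp87,DS20}. By Lemma \ref{lem:Z}, $\inf\spec K(0)$ lies in the support of the spectral measure of $\Omega$. Since this point is isolated in the spectrum, its eigenvector is not orthogonal to $\Omega$. By analytic perturbation theory, the lowest eigenvalue of $K(P)$ and its eigenprojection are analytic near $P=0$, and the gap above it is uniform there. So \eqref{eq:FKfiber} gives
\[
\Eh_{\alpha,[0,T]}\big[\e^{iP\cdot x_T/\sqrt T}\big]=\frac{\la\Omega,\e^{-TK(P/\sqrt T)}\Omega\ra}{\la\Omega,\e^{-TK(0)}\Omega\ra}\longrightarrow\e^{-|P|^2/(2\meff(\alpha))}
\]
as $T\to\infty$. The fourth moment of $x_T/\sqrt T$ is bounded by Lemma \ref{lem:ginibre}, so the second moments converge as well. The corollary now follows from \eqref{eq:D}, since $M'<M$ is arbitrary.
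\end{proof}

\subsection{Proof of Theorem \ref{thm:energy}}\label{sec:energy}
The upper bound in \eqref{eq:sandwich} is part of Lemma \ref{lem:Z}. We turn to the other two claims.

\begin{proof}[Proof of the lower bound in \eqref{eq:sandwich}]
The bound is trivial if $M=\infty$. Let $M<\infty$, $m=1+M\alpha$ and $e_0=\cE(m,U)$. We claim that for all $T>0$ and all $f\ge0$ with $\|f\|_2=1$,
\begin{equation}\label{eq:claim}
\la f\otimes\Omega,\e^{-TH(\alpha,U)}f\otimes\Omega\ra\le\e^{-Te_0}Z_T .
\end{equation}
By \eqref{eq:PF} and Lemma \ref{lem:Z}, this implies $E(\alpha,U)\ge e_0+\Sigma(\alpha)$.

It suffices to prove \eqref{eq:claim} for smooth bounded potentials $U$ and numbers $e_0\le\cE(m,U)$. Indeed, a mollification $U_n$ of $U$ is an average of translates, so $\cE(m,U_n)\ge\cE(m,U)$. Moreover $U_n\to U$ boundedly and almost everywhere, so the left hand side of \eqref{eq:claim} converges by \eqref{eq:FK}.

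By the Allegretto--Piepenbrink theorem \cite[Section C.8]{Si82}, the condition $e_0\le\cE(m,U)$ provides a solution $h>0$ of $(-\frac1{2m}\Delta+U)h=e_0h$ on $\R^d$. It is smooth. Since $U$ is bounded, Harnack's inequality and the interior gradient estimate on unit balls show that $g=\log h$ has a bounded gradient. In terms of $g$ the equation reads
\begin{equation}\label{eq:riccati}
\frac1{2m}\big(\Delta g+|\nabla g|^2\big)=U-e_0 .
\end{equation}

Let $\mu$ be the measure on $C([0,T];\R^d)$ under which $x$ is a Brownian motion whose starting point is distributed according to Lebesgue measure. Define
\[
\eta_t=\frac1m\int_0^t\nabla g(x_s)\,\de s,\qquad
R=\int_0^T\Big(\frac{\Delta g}{2m}+\frac{|\nabla g|^2}{2m^2}\Big)(x_s)\,\de s .
\]
By It\^o's formula, $\exp(\frac1m(g(x_T)-g(x_0))-R)$ is the Girsanov density of the bounded drift $\nabla g/m$. Under this density, $x-\eta$ is a Brownian motion for each starting point. As $W_{[0,T]}$ depends only on increments, the function
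\[
F_-(x)=f(x_0)^2\exp\Big(\frac{g(x_T)-g(x_0)}m-R+\alpha W_{[0,T]}(x-\eta)\Big)
\]
therefore satisfies $\mu(F_-)=Z_T$.

Now reverse time, replacing $x_t$ by $x_{T-t}$. This preserves $\mu$ and $R$, and it turns $\eta_t$ into $\eta_T-\eta_{T-t}$. Hence it turns $(x-\eta)_t$ into $(x+\eta)_{T-t}-\eta_T$. The functional $W_{[0,T]}$ is invariant under time reversal and under adding constants. So $F_-$ becomes
\[
F_+(x)=f(x_T)^2\exp\Big(\frac{g(x_0)-g(x_T)}m-R+\alpha W_{[0,T]}(x+\eta)\Big),
\]
and $\mu(F_+)=Z_T$ too. In the product $F_+F_-$ the boundary terms cancel. Lemma \ref{lem:shift}, applied path by path, gives
\begin{align*}
\sqrt{F_+F_-}&\ge f(x_0)f(x_T)\exp\Big(\alpha W_{[0,T]}(x)-R-\frac{\alpha M}{2m^2}\int_0^T|\nabla g(x_s)|^2\de s\Big)\\
&=f(x_0)f(x_T)\exp\Big(\alpha W_{[0,T]}(x)-\int_0^TU(x_s)\,\de s+Te_0\Big).
\end{align*}
The second line uses $1+\alpha M=m$ and \eqref{eq:riccati}. By Cauchy--Schwarz, $\mu(\sqrt{F_+F_-})\le Z_T$. In view of \eqref{eq:FK}, this is \eqref{eq:claim}.
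\end{proof}

\begin{proof}[Proof of \eqref{eq:energylimit}]
The bound just proved gives
\[
\alpha\big(E(\alpha,U/\alpha)-\Sigma(\alpha)\big)\ge\cE(M+1/\alpha,U).
\]
The right hand side tends to $\cE(M,U)$. This is trivial if $M=\infty$, and otherwise it holds because $\cE(m,U)$ is a finite concave function of $1/m>0$.

For the converse, let $f\ge0$ be continuous with compact support and $\|f\|_2=1$. Let $B_R$ be the centred ball of radius $R$, and for $\tau>0$ put
\[
\Psi_R=f\,\e^{-\tau H(\alpha,0)}(\one_{B_R}\otimes\Omega).
\]
By the spectral theorem, $\la\Psi_R,\e^{-\alpha H(\alpha,U/\alpha)}\Psi_R\ra\le\e^{-\alpha E(\alpha,U/\alpha)}\|\Psi_R\|^2$. We express both sides by \eqref{eq:FK} and let $R\to\infty$. Monotone convergence gives
\begin{equation}\label{eq:trial}
Z_{2\tau+\alpha}\,\Eh_{\alpha,[-\tau,\tau+\alpha]}\big[\Gamma(x_{\alpha\,\cdot})\big]\le\e^{-\alpha E(\alpha,U/\alpha)}Z_{2\tau},
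\end{equation}
where
\[
\Gamma(X)=\int_{\R^d}f(z)f(z+X_1)\exp\Big(-\int_0^1U(z+X_t)\,\de t\Big)\de z .
\]
By Lemma \ref{lem:Z}, $\limsup_{n\to\infty}Z_{(n+1)\alpha}/Z_{n\alpha}\ge\e^{-\alpha\Sigma(\alpha)}$. For each $\alpha$ we can thus choose $\tau\ge\alpha$ with $Z_{2\tau+\alpha}/Z_{2\tau}\ge\e^{-\alpha\Sigma(\alpha)-1/\alpha}$. With $I_\alpha=[-\tau,\tau+\alpha]$, inequality \eqref{eq:trial} implies
\begin{equation}\label{eq:trial2}
\alpha\big(E(\alpha,U/\alpha)-\Sigma(\alpha)\big)\le\frac1\alpha-\log\Eh_{\alpha,I_\alpha}\big[\Gamma(x_{\alpha\,\cdot})\big].
\end{equation}

Expanding the exponential, we have
\[
\Gamma(X)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{[0,1]^n}G_n(X_{t_1},\dots,X_{t_n},X_1)\,\de t,
\]
with $G_n(y_1,\dots,y_n,y)=\int f(z)f(z+y)\prod_iU(z+y_i)\,\de z$. The function $G_n$ is bounded by $\|U\|_\infty^n$. It is continuous, because translations act continuously on $L^1_{\rm loc}$. Theorem \ref{thm:BM} and dominated convergence therefore give
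\[
\lim_{\alpha\to\infty}\Eh_{\alpha,I_\alpha}\big[\Gamma(x_{\alpha\,\cdot})\big]=\E\big[\Gamma(x_{\cdot/M})\big]=\big\la f,\e^{-(-\frac1{2M}\Delta+U)}f\big\ra .
\]
The operator on the right preserves positivity, so the supremum of this expression over our $f$ is its norm $\e^{-\cE(M,U)}$. Together with \eqref{eq:trial2}, this completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
Assume \ref{A1}, and define
\[
\dc(\alpha)=\inf\{\delta>0:E(\alpha,\delta U)<\Sigma(\alpha)\}.
\]
The upper bound in \eqref{eq:sandwich} shows that $\dc(\alpha)\le\delta_0$. We need one more estimate, whose proof is deferred to Section \ref{sec:moderate}.

\begin{proposition}\label{prop:moderate}
Assume \ref{A1} and \ref{B}. There is $c>0$ such that for all $\alpha>0$,
\[
\dc(\alpha)\le\delta_0\Big(1-\frac{c\,\alpha}{(1+\alpha)^2}\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
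The function $\delta\mapsto E(\alpha,\delta U)-\Sigma(\alpha)$ is concave and vanishes at $0$. It is non-positive by \eqref{eq:sandwich}, since $U$ vanishes at infinity. So it is zero on $[0,\dc(\alpha)]$ and negative for $\delta>\dc(\alpha)$. In the latter range, Proposition \ref{prop:GS}(a) provides a unique ground state.

For $\delta=0$ there is no ground state, by Proposition \ref{prop:GS}(b). Suppose that $\Psi$ is a ground state for some $0<\delta<\dc(\alpha)$. The affine function $\delta'\mapsto\la\Psi,(H(\alpha,\delta'U)-\Sigma(\alpha))\Psi\ra$ is non-negative on $[0,\dc(\alpha)]$ and vanishes at the interior point $\delta$. So it vanishes identically. Then $\Psi$ is a ground state of $H(\alpha,0)$, a contradiction.

For finite $m$ we have $\cE(m,\delta U)=m^{-1}\cE(1,m\delta U)$. This is zero if $0\le m\delta\le\delta_0$ and negative if $m\delta>\delta_0$. Hence (i) follows from \eqref{eq:sandwich}; for $M=\infty$ it is trivial.

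Next let $\lambda>\delta_0/M$. Then $\cE(M,\lambda U)<0$, also when $M=\infty$. By \eqref{eq:energylimit}, $\dc(\alpha)\le\lambda/\alpha$ for all large $\alpha$. Together with (i), this proves (ii).

Finally assume \ref{B}, so that $\delta_0>0$. By (ii) there are $C$ and $\alpha_1\ge2C$ such that
\[
\dc(\alpha)\le\frac{C\delta_0}\alpha\le\frac{\delta_0}{1+\alpha/(2C)}\qquad\text{for }\alpha\ge\alpha_1 .
\]
For $\alpha\le\alpha_1$, Proposition \ref{prop:moderate} and the inequality $1-y\le1/(1+y)$ give $\dc(\alpha)\le\delta_0/(1+c(1+\alpha_1)^{-2}\alpha)$. This proves (iii).
\end{proof}

\section{Proof of Proposition \ref{prop:moderate}}\label{sec:moderate}

We abbreviate $\Sigma=\Sigma(\alpha)$, $K=K(0)$ and $K_0=\frac12\Pf^2+\Hf$. Expectation values are understood as quadratic forms. Let $\Pfo$ be the first component of $\Pf$, let $s(y)=\max\{-1,\min\{y,1\}\}$, and define
\[
\Phi_T=\frac{\e^{-TK}\Omega}{\|\e^{-TK}\Omega\|},\qquad\chi_T=s(\Pfo)\Phi_T .
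\]
By Lemma \ref{lem:Z}, $\la\Phi_T,K\Phi_T\ra\to\Sigma$ as $T\to\infty$. The first lemma says that the field momentum fluctuates in these states.

\begin{lemma}\label{lem:field}
There are $c,C>0$ such that for every $\alpha>0$ and all $T\ge T_0(\alpha)$,
\[
\la\Phi_T,\Pfo\chi_T\ra\ge\frac{c\,\alpha}{1+\alpha},\qquad
\|\chi_T\|^2+\la\chi_T,(K-\Sigma)\chi_T\ra\le C\alpha .
\]
\end{lemma}

\begin{proof}
Write $\la\,\cdot\,\ra$ for expectation values in $\Phi_T$, and put
\[
b_0=\int\frac{v^2}\omega\,\de k,\qquad b_1=\int\frac{v^2}{\omega+|k|^2/2}\,\de k>0 .
\]
By \eqref{eq:formbound}, $\frac12K_0-2\alpha b_0\le K\le2K_0+\alpha b_0$ and $\Sigma\ge-\alpha b_0$. Jensen's inequality gives $\log Z_T\ge\alpha\E[W_{[0,T]}]=\alpha b_1T+o(T)$, so $\Sigma\le-\alpha b_1$. For large $T$ we thus have
\begin{equation}\label{eq:apriori}
\la K\ra\le-\tfrac34\alpha b_1,\qquad\la K_0\ra\le4\alpha b_0 .
\end{equation}
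The operator $s(\Pfo)$ is a contraction that commutes with $K_0$. Therefore
\[
\la\chi_T,(K-\Sigma)\chi_T\ra\le2\la K_0\ra+2\alpha b_0,\qquad\|\chi_T\|^2\le\la\Pfo^2\ra\le2\la K_0\ra ,
\]
which proves the second claim.

Since $ys(y)\ge s(y)^2$, the first claim follows from a lower bound on $\|\chi_T\|^2$. By dominated convergence we can fix $R\ge2$, independently of $\alpha$, such that $w(k)=v(k)\sin(Rk_1)/(Rk_1)$ satisfies $\|w/\sqrt\omega\|_2^2\le b_1/4$. Note that
\[
\phi(w)=\frac1{2R}\int_{-R}^R\e^{-iu\Pfo}\phi(v)\,\e^{iu\Pfo}\,\de u .
\]
For $|u|\le R$ we have $|\e^{iuy}-1|\le R|s(y)|$, and hence $\|(\e^{iu\Pfo}-1)\Phi_T\|\le R\|\chi_T\|$. By \eqref{eq:formbound} and \eqref{eq:apriori}, $\|\phi(v)\e^{iu\Pfo}\Phi_T\|\le C\sqrt{1+\alpha}$ for all $u$. It follows that
\[
|\la\phi(v)\ra-\la\phi(w)\ra|\le C\sqrt{1+\alpha}\,\|\chi_T\| .
\]
Using \eqref{eq:formbound} once more, we obtain
\begin{align*}
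-\tfrac34\alpha b_1\ge\la K\ra&\ge\la\Hf+\sqrt\alpha\,\phi(w)\ra-C\sqrt{\alpha(1+\alpha)}\,\|\chi_T\|\\
&\ge-\tfrac14\alpha b_1-C\sqrt{\alpha(1+\alpha)}\,\|\chi_T\| .
\end{align*}
Thus $\|\chi_T\|^2\ge c\alpha/(1+\alpha)$.
\end{proof}

The second lemma supplies the particle part of the trial state. It does not require a zero energy resonance.

\begin{lemma}\label{lem:particle}
Assume \ref{A1} and \ref{B}. After a permutation of the coordinates, there are real $f_n,g_n\in H^1(\R^d)$ such that $\sup_n\|g_n\|_{H^1}<\infty$ and
\[
\|\nabla f_n\|_2=1,\qquad\int Uf_n^2\to-\frac1{2\delta_0},\qquad\la f_n,\partial_1g_n\ra\ge\frac1{2d}.
\]
\end{lemma}

\begin{proof}
By the definition of $\delta_0$, the infimum of $\int Uf^2$ over real $f\in H^1$ with $\|\nabla f\|_2=1$ is $-1/(2\delta_0)$. Let $f_n$ be a minimizing sequence with $\int Uf_n^2<0$. By \ref{B}, $\int|U|f_n^2\le2\int U_-f_n^2\le2C_U$, and so $\|Uf_n\|_2\le C$. The form
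\[
q(f,g)=\tfrac12\la\nabla f,\nabla g\ra+\delta_0\la f,Ug\ra
\]
is non-negative, and $q(f_n,f_n)\to0$.

For $\lambda\ge1$, split $f_n=f_n^<+f_n^>$ into its Fourier components with momenta at most $\lambda$ and larger than $\lambda$. Both parts are real. We have $\|f_n^>\|_2\le1/\lambda$ and $q(f_n^>,f_n^>)\le C$. By Cauchy--Schwarz for $q$,
\[
\tfrac12\|\nabla f_n^>\|_2^2=q(f_n^>,f_n)-\delta_0\la f_n^>,Uf_n\ra\le C\,q(f_n,f_n)^{1/2}+C/\lambda ,
\]
with $C$ independent of $n$ and $\lambda$. So we can fix $\lambda$ such that $\|\nabla f_n^<\|_2^2\ge1/2$ for large $n$. After passing to a subsequence and permuting the coordinates, $\|\partial_1f_n^<\|_2^2\ge1/(2d)$. Now take $g_n=-\partial_1f_n^<$. Then $\|g_n\|_{H^1}^2\le1+\lambda^2$ and $\la f_n,\partial_1g_n\ra=\|\partial_1f_n^<\|_2^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moderate}]
Let $0<\delta\le\delta_0$ and $H_{\rm p}=-\frac12\Delta+\delta U$. By \eqref{eq:LLP}, $H(\alpha,\delta U)-\Sigma$ is unitarily equivalent to
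\[
H'=H_{\rm p}+(K-\Sigma)+i\nabla\cdot\Pf .
\]
For $\eps>0$ consider $\Psi=f_n\otimes\Phi_T+i\eps\,g_n\otimes\chi_T$. The reflection $k_1\mapsto-k_1$ acts on $\cF$, fixes $\Phi_T$, and changes the sign of $\chi_T$. It commutes with $K$ and with all components of $\Pf$ but the first, so these operators have no matrix elements between $\Phi_T$ and $\chi_T$. Also, $\la f,\nabla f\ra=0$ for real $f$. Hence
\begin{align*}
\la\Psi,H'\Psi\ra={}&\la f_n,H_{\rm p}f_n\ra+\|f_n\|_2^2\,\la\Phi_T,(K-\Sigma)\Phi_T\ra\\
&-2\eps\,\la f_n,\partial_1g_n\ra\la\Phi_T,\Pfo\chi_T\ra\\
&+\eps^2\Big(\la g_n,H_{\rm p}g_n\ra\|\chi_T\|^2+\|g_n\|_2^2\,\la\chi_T,(K-\Sigma)\chi_T\ra\Big).
\end{align*}
We let first $T\to\infty$ and then $n\to\infty$. By Lemmas \ref{lem:field} and \ref{lem:particle},
\[
\limsup_{n\to\infty}\limsup_{T\to\infty}\la\Psi,H'\Psi\ra\le\frac12\Big(1-\frac\delta{\delta_0}\Big)-\frac{2c_1\eps\alpha}{1+\alpha}+C_1\eps^2\alpha ,
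\]
where $c_1,C_1>0$ do not depend on $\alpha$, $\delta$ or $\eps$. For $\eps=c_1/(C_1(1+\alpha))$, the last two terms add up to $-c_1^2\alpha/(C_1(1+\alpha)^2)$. Put $c=\min\{1,2c_1^2/C_1\}$. Then $E(\alpha,\delta U)<\Sigma$ as soon as $1-\delta/\delta_0<c\alpha/(1+\alpha)^2$, which is the claim.
\end{proof}

\appendix

\section{Standard facts about the Nelson Hamiltonian}\label{app:basic}

We use the following facts, for which we refer to \cite[Chapters 1 and 2]{HL20}. For $\lambda>0$ and $w,w/\sqrt\omega\in L^2$,
\begin{equation}\label{eq:formbound}
\pm\sqrt\alpha\,\phi(w)\le\lambda\Hf+\frac\alpha\lambda\|w/\sqrt\omega\|_2^2,\qquad
\|\phi(w)\psi\|\le C_w\|(\Hf+1)^{1/2}\psi\| .
\end{equation}
The Lee--Low--Pines transformation gives
\begin{equation}\label{eq:LLP}
\e^{i\Pf\cdot x}H(\alpha,U)\,\e^{-i\Pf\cdot x}=-\tfrac12\Delta+U+K(0)+i\nabla\cdot\Pf
\end{equation}
as forms on the span of the vectors $f\otimes\Phi$ with $f\in H^1$ and $\Phi$ in the form domain of $K(0)$.

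Let $t_0<\dots<t_n$ and $H_j=H(\alpha,U_j)$. Let $f_0,f_n\in L^2$ and $f_1,\dots,f_{n-1}\in L^\infty$ be real. The Feynman--Kac formula states that
\begin{multline}\label{eq:FK}
\big\la f_0\otimes\Omega,\ \e^{-(t_1-t_0)H_1}f_1\cdots f_{n-1}\e^{-(t_n-t_{n-1})H_n}f_n\otimes\Omega\big\ra\\
=\int_{\R^d}\E\Big[\prod_{j=0}^nf_j(z+x_{t_j})\exp\Big(\alpha W_{[t_0,t_n]}(x)-\sum_{j=1}^n\int_{t_{j-1}}^{t_j}U_j(z+x_s)\,\de s\Big)\Big]\de z .
\end{multline}
At fixed total momentum it reads (see also \cite{DS20})
\begin{equation}\label{eq:FKfiber}
\la\Omega,\e^{-TK(P)}\Omega\ra=\E\big[\e^{iP\cdot x_T}\e^{\alpha W_{[0,T]}(x)}\big].
\end{equation}
Finally, $\e^{-TH(\alpha,U)}$ improves positivity in the Schr\"odinger representation of $\cF$. Consequently a ground state is unique up to a factor, and for every non-zero $f\ge0$ in $L^2(\R^d)$,
\begin{equation}\label{eq:PF}
E(\alpha,U)=-\lim_{T\to\infty}\frac1T\log\la f\otimes\Omega,\e^{-TH(\alpha,U)}f\otimes\Omega\ra .
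\end{equation}
Equivalently, $E(\alpha,U)$ is the bottom of the support of the spectral measure of $f\otimes\Omega$; see also \cite[Appendix B]{BSS24}. The next lemma is well known, and we give the short proof.

\begin{lemma}\label{lem:Z}
We have $\Sigma(\alpha)=-\lim_{T\to\infty}T^{-1}\log Z_T=\inf\spec K(0)$, and this number is the bottom of the support of the spectral measure of $\Omega$ for $K(0)$. Moreover, $E(\alpha,U)\le\Sigma(\alpha)+\cE(1,U)$.
\end{lemma}

\begin{proof}
For normalized $f\ge0$, formula \eqref{eq:FK} gives
\[
\la f\otimes\Omega,\e^{-TH(\alpha,0)}f\otimes\Omega\ra=\E\Big[\e^{\alpha W_{[0,T]}}\int f(z)f(z+x_T)\,\de z\Big]\le Z_T .
\]
So $\liminf T^{-1}\log Z_T\ge-\Sigma(\alpha)$ by \eqref{eq:PF}. If $f$ is the normalized indicator of a ball of radius $2T^2$, the inner integral is at least $2^{-d}$ on $\{|x_T|\le T^2\}$. As $|W_{[0,T]}|\le T\|v/\sqrt\omega\|_2^2$, we get
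\[
Z_T\le2^d\e^{-T\Sigma(\alpha)}+\e^{C\alpha T}\,\PP(|x_T|>T^2).
\]
The last term decays faster than any exponential, which proves the first identity. Since $Z_T=\la\Omega,\e^{-TK(0)}\Omega\ra$, the statement on the spectral measure follows, and $\inf\spec K(0)\le\Sigma(\alpha)$.

Testing \eqref{eq:LLP} with $f\otimes\Phi$ for real $f$, as in \cite{GLL01}, gives $E(\alpha,U)\le\cE(1,U)+\inf\spec K(0)$. For $U=0$ this shows that $\inf\spec K(0)\ge\Sigma(\alpha)$. For general $U$ it is then the last claim.
\end{proof}

\section{The binding condition and ground states}\label{app:GS}

That the binding condition and infrared regularity imply the existence of a ground state is known in many settings; see \cite{GLL01,HM22}. We include a proof for general $d$, $\omega$ and $v$. It is based on Spohn's estimate of the vacuum component \cite{Sp98}.

\begin{proposition}\label{prop:GS}
\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
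\item Assume \ref{A1} and \ref{A2}. If $E(\alpha,U)<\Sigma(\alpha)$, then $H(\alpha,U)$ has a unique ground state.
\item $H(\alpha,0)$ has no ground state.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We drop the arguments of $H$, $E$ and $\Sigma$. Fix a non-zero $f\ge0$ in $L^2$, and let $\Psi_T$ be the normalization of $\e^{-TH}f\otimes\Omega$. By \eqref{eq:PF} and the spectral theorem, $\|(H-E)^{1/2}\Psi_T\|\to0$. So every weak limit point of $\Psi_T$ lies in $\ker(H-E)$, and it suffices to find one that is not zero.

Let $u_T\in L^2(\R^d)$ be the vacuum component of $\Psi_T$. By \eqref{eq:FK} and the independence of the two halves of the path,
\[
\|u_T\|_2^2=\frac{\int\E\big[F_z\,\e^{\alpha W_{[-T,0]}+\alpha W_{[0,T]}}\big]\de z}{\int\E\big[F_z\,\e^{\alpha W_{[-T,T]}}\big]\de z},
\]
where $F_z=f(z+x_{-T})f(z+x_T)\exp(-\int_{-T}^TU(z+x_s)\de s)\ge0$. For every path,
\[
W_{[-T,T]}-W_{[-T,0]}-W_{[0,T]}\le2\int_{-\infty}^0\int_0^\infty W(0,t-s)\,\de t\,\de s=\|v/\omega\|_2^2 .
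\]
Hence $\|u_T\|_2^2\ge\kappa:=\exp(-\alpha\|v/\omega\|_2^2)>0$.

Next, take a smooth partition of unity $j_1^2+j_2^2=1$ on $\R^d$ such that $j_2=0$ for $|x|\le R$, $j_2=1$ for $|x|\ge2R$, and $|\nabla j_i|\le C/R$. The IMS localization formula gives
\[
\la\Psi_T,(H-E)\Psi_T\ra\ge(\Sigma-E)\|j_2\Psi_T\|^2-\sup_{|x|\ge R}|U(x)|-CR^{-2}.
\]
Since $\Sigma>E$, we can fix $R$ such that $\|j_2\Psi_T\|^2\le\kappa/2$ for all large $T$. Then $\int_{|x|\le2R}|u_T|^2\ge\kappa/2$. By \eqref{eq:formbound}, $u_T$ stays bounded in $H^1$ as $T\to\infty$. By Rellich's theorem, every weak limit point of $\Psi_T$ therefore has a non-zero vacuum component. Uniqueness was recalled in Appendix \ref{app:basic}.

(b) The operator $H(\alpha,0)$ commutes with joint translations of particle and field. By uniqueness, a ground state $\Psi$ would be invariant under them up to a phase. The integrable function $x\mapsto\|\Psi(x)\|_{\cF}^2$ would then be constant, and hence zero.
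\end{proof}

\end{document}
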